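\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Sparse interpolation in the bases of Macdonald and Jack polynomials, without an oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barvinok and Fomin showed how to recover the Schur expansion of a sparse symmetric polynomial from a black box. Mukhopadhyay and Qiao extended this to Schubert polynomials and to other triangular bases, and suggested Macdonald polynomials as a further application. Their algorithm needs an oracle that evaluates the basis polynomials, because it subtracts each term it finds from the black box.

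We show that for Macdonald and Jack polynomials no oracle is needed. Our main result is a deterministic algorithm that recovers a symmetric polynomial in $n$ variables, of degree at most $d$ in each, with at most $m$ terms in one of these bases. It runs in time $(n+d)^{O(\log m)}$ times a polynomial in the bit size of the coefficients. This is polynomial for every fixed $m$, although no polynomial-time algorithm is known for evaluating even one basis polynomial.

As an application, a product of Macdonald or Jack polynomials with at most $m$ terms can be expanded within the same time bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{Interpolation in combinatorial bases.}
In sparse interpolation, one is given a black box for a polynomial $f$ that has few terms in some basis, and is asked to list those terms. For the monomial basis there are efficient deterministic algorithms \cite{BT88,KS01}. For the bases of algebraic combinatorics the problem has a second use. Structure constants are the coefficients of a product, so an interpolation algorithm computes them in time governed by the size of the answer.

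This was the motivation of Barvinok and Fomin \cite{BF97}, who treated Schur polynomials. Mukhopadhyay and Qiao \cite{MQ15} derandomized their algorithm and extended it to any basis with well-behaved leading monomials, including the Schubert basis. Both algorithms find a leading term, subtract it, and repeat. The subtraction requires values of the basis polynomials. For Schur polynomials a determinant supplies them. In general \cite{MQ15} assumes an oracle, which for Schubert polynomials is implemented by a $\#\mathrm{P}$ computation.

It is natural to expect that the oracle is unavoidable. If the leading basis polynomial cannot be evaluated, it is unclear how one could see the terms beneath it. We show that this expectation is wrong for two of the main families of symmetric polynomials.

\paragraph{Macdonald and Jack polynomials.}
The Macdonald polynomials $P_\lambda(x_1,\dots,x_n;q,t)$ are indexed by partitions with at most $n$ parts, and form a basis of the symmetric polynomials \cite[Chap.~VI]{Mac95}. For $q=t$ they are the Schur polynomials. The limit $q\to1$ with $t=q^\theta$ gives the Jack polynomials $P^\theta_\lambda$ \cite{Sta89}, and $\theta=1/2$ gives the zonal polynomials of multivariate statistics. The standard way to evaluate these polynomials is the branching rule, as in \cite{DK06}. It visits all subpartitions of $\lambda$, and there can be exponentially many.

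\paragraph{Our results.}
Throughout, we fix either rational numbers $0<q,t<1$ or a rational number $\theta>0$. We write $B_\lambda$ for the corresponding Macdonald or Jack polynomial in $n$ variables. Let $\Lambda(n,d)$ be the set of partitions with at most $n$ parts, each at most $d$. The $B_\lambda$ with $\lambda\in\Lambda(n,d)$ span the symmetric polynomials of degree at most $d$ in each variable.

\begin{theorem}\label{thm:main}
Suppose we are given $n,d\geq1$, $m\geq 2$, and a black box for
\[
f=\sum_{\lambda\in\Gamma}a_\lambda B_\lambda,\qquad a_\lambda\in\Q\setminus\{0\},
\]
with the promise that $\Gamma\subseteq\Lambda(n,d)$ and $|\Gamma|\leq m$. There is a deterministic algorithm that outputs this expansion in time $(n+d)^{O(\log m)}\cdot\poly(L)$, where $L$ is the total bit size of the $a_\lambda$. The algorithm uses no oracle other than the black box, and its queries do not depend on $f$.
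\end{theorem}

In the Macdonald case the queries are made at the points
\[
z(\nu)=(q^{\nu_1}t^{n-1},\ q^{\nu_2}t^{n-2},\ \dots,\ q^{\nu_n}),
\]
where the partition $\nu$ fits in $O(\log m)$ rows together with $O(\log m)$ columns. That these points suffice is the content of our second result, an uncertainty principle for the Macdonald basis. Logarithms are to base $2$.

\begin{theorem}\label{thm:hit}
Let $f\neq0$ be a linear combination of at most $m$ Macdonald polynomials indexed by $\Lambda(n,d)$, and let $r=\lfloor\log m\rfloor$. Then $f(z(\nu))\neq0$ for some partition $\nu$ with at most $n$ parts such that $\nu_1\leq rd$ and $\nu_{r+1}\leq r$.
\end{theorem}

\paragraph{Application to structure constants.}
The coefficients of $B_\alpha B_\beta$ are the Macdonald and Jack analogues of the Littlewood--Richardson coefficients. We have no efficient black box for this product. However, Theorem~\ref{thm:main} needs only a few special values, and these can be computed.

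\begin{corollary}\label{cor:product}
Given nonempty partitions $\alpha^1,\dots,\alpha^p$ with at most $n$ parts, put $d=\sum_i\alpha^i_1$. Suppose we are also given a bound $m\geq2$ on the number of terms of $B_{\alpha^1}\cdots B_{\alpha^p}$. Then all terms and their coefficients can be computed deterministically in time $(n+d)^{O(\log m)}\cdot\poly(L)$, where $L$ is the bit size of the output.
\end{corollary}

\paragraph{Our techniques.}
We regard the unknown expansion as a weight function on partitions. Koornwinder's duality says that $P_\lambda(z(\nu))$, suitably normalized, is symmetric in $\lambda$ and $\nu$. So the value $f(z(\nu))$ is a \emph{moment} of this weight function, namely the weighted sum of the numbers $P_\nu(z(\lambda))$. The complicated partition $\lambda$ now appears only in the point of evaluation, while the polynomial is indexed by a partition $\nu$ of our choice.

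The task is to determine $m$ partitions from moments with simple $\nu$. We use two kinds of test functions. A \emph{row test} is built from the one-column polynomials, and factors over the rows of $\lambda$. A \emph{column test} is built from the one-row polynomials, and factors over the columns of $\lambda$. Given any family of partitions, consider the first row in which they disagree. One row test vanishes exactly on the members for which that row is longest, and one column test vanishes exactly on the others. One of the two therefore discards at least half of the family, but not all of it. Hence a product of $\log m$ tests isolates a single term. By the Pieri rules, such a product involves only $(n+d)^{O(\log m)}$ partitions $\nu$.

\paragraph{Comparison with earlier algorithms.}
Like \cite{BF97,MQ15}, we remove terms one at a time. The difference is that we subtract a term from a table of moments, where its contribution is an explicit product, rather than from the black box.

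Recovering a sparse sum of eigenfunctions from moments is the method of Prony and of Ben-Or and Tiwari \cite{BT88}, formulated for general operators in \cite{GKS91}. A direct application would use the powers, up to about $2m$, of a function separating the terms. Here even $e_1^{j}$ involves every partition of $j$ with at most $n$ parts. Hubert and Singer \cite{HS22} interpolate in the basis of multivariate Chebyshev polynomials, using a similar symmetry between index and argument. Their number of queries grows with the order of the Weyl group, which for us is $n!$. Isolation by repeated halving is also an old idea, used over finite fields in \cite{CDGK91,RB91}. Finally, our row and column tests are, up to normalization, the eigenvalues of the difference operators of Macdonald \cite[VI.3]{Mac95} and of Noumi and Sano \cite{NS21}. What is new is that the two families together can halve any set of partitions, and that this removes the oracle.

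\paragraph{What we do not prove.}
We do not remove the oracle for the Schubert basis, where we know no substitute for the duality. In particular, we do not obtain an algorithm for Schubert multiplication that is polynomial in the number of terms; see \cite{Sam26} for recent bounds on that problem. Also, our running time is quasi-polynomial in $m$, and we do not know whether it can be made polynomial.

\paragraph{Organization.}
Section~\ref{sec:prel} collects the facts we use about Macdonald polynomials. Section~\ref{sec:recover} defines halving families and gives a recovery algorithm for them. Section~\ref{sec:tests} proves that row and column tests form such a family. Section~\ref{sec:moments} computes their moments from the black box, and proves the results above.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notation.}
Partitions have at most $n$ parts and are padded with zeros. We write $\lambda'_c=|\{i:\lambda_i\geq c\}|$ for the length of the $c$th column. A skew diagram is a \emph{horizontal strip} if it has at most one box in each column, and a \emph{vertical strip} if it has at most one in each row. We abbreviate $\Lambda(n,d)$ to $\Lambda$. Since $|\Lambda|\leq2^{n+d}$, we may and do assume $m\leq2^{n+d}$.

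Let $(u;q)_\infty=\prod_{i\geq0}(1-uq^i)$. The elementary symmetric polynomials are denoted by $e_k$. The symmetric polynomials $g_j$ are defined by
\begin{equation}\label{eq:g}
\sum_{j\geq0}g_j(x)u^j=\prod_{i=1}^n\frac{(tux_i;q)_\infty}{(ux_i;q)_\infty}.
\end{equation}

\paragraph{Macdonald polynomials.}
We use the following results. The numbers refer to \cite[Chap.~VI]{Mac95}.

\begin{fact}\label{fact:mac}
Let $0<q,t<1$.
\begin{enumerate}
\item \emph{(Triangularity, (4.7).)} $P_\lambda$ is the monomial symmetric polynomial of $\lambda$, plus a combination of those indexed by partitions strictly below $\lambda$ in the dominance order.
\item \emph{(Pieri rules, (6.24).)} We have
\[
P_\kappa\,g_j=\sum_\nu\varphi_{\nu/\kappa}P_\nu,\qquad P_\kappa\,e_k=\sum_\nu\psi'_{\nu/\kappa}P_\nu,
\]
where $\nu/\kappa$ runs over horizontal strips of size $j$ and vertical strips of size $k$, respectively.
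\item \emph{(Branching rule, Sec.~7.)} We have
\[
P_\nu(x_1,\dots,x_i)=\sum_\kappa\psi_{\nu/\kappa}\,x_i^{|\nu|-|\kappa|}P_\kappa(x_1,\dots,x_{i-1}),
\]
where $\nu/\kappa$ runs over horizontal strips.
\item \emph{(Principal specialization, Sec.~6.)} We have
\[
P_\lambda(z(\emptyset))=\prod_{(i,c)\in\lambda}\frac{t^{i-1}\,(1-q^{c-1}t^{n-i+1})}{1-q^{\lambda_i-c}t^{\lambda'_c-i+1}}>0.
\]
\item \emph{(Koornwinder's duality, (6.6).)} For all $\lambda$ and $\nu$,
\[
P_\lambda(z(\emptyset))\,P_\nu(z(\lambda))=P_\nu(z(\emptyset))\,P_\lambda(z(\nu)).
\]
\end{enumerate}
Each of $\varphi_{\nu/\kappa}$, $\psi_{\nu/\kappa}$ and $\psi'_{\nu/\kappa}$ is an explicit product of $O(|\nu|)$ quotients of two binomials of the form $1-q^at^h$, where $0\leq a\leq\nu_1$, $0\leq h\leq n$ and $(a,h)\neq(0,0)$.
\end{fact}

If $\kappa$ lies below $\lambda$ in the dominance order, then $\kappa_1\leq\lambda_1$. So by (1), the $P_\lambda$ with $\lambda\in\Lambda$ span the same space as the monomial symmetric polynomials indexed by $\Lambda$.

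\paragraph{Jack polynomials.}
Write $\theta=\tau/\sigma$ with positive integers $\sigma,\tau$, and put
\begin{equation}\label{eq:s}
q=s^\sigma,\qquad t=s^\tau,\qquad 0<s<1.
\end{equation}
By Fact~\ref{fact:mac}(3), the monomial coefficients of $P_\lambda$ are then rational functions of $s$ with no pole at $s=1$. The value of $P_\lambda$ at $s=1$ is the Jack polynomial $P^\theta_\lambda$ \cite[VI.10]{Mac95}. The limit of Fact~\ref{fact:mac}(4) gives a product formula for $P^\theta_\lambda(1,\dots,1)$, and shows that it is positive.

\paragraph{Bit sizes.}
Apart from the values of $f$, the sums that we form in Section~\ref{sec:moments} have a simple shape. Each expands into at most $2^{\poly(n+d)}$ signed products of $\poly(n+d)$ factors. Each factor is $q$, $t$ or $(1-q^at^h)^{\pm1}$, with $a,h\leq\poly(n+d)$. A polynomially bounded power of the product of all these binomials is a common denominator. Hence these sums have bit size $\poly(n+d)$. Under the substitution \eqref{eq:s}, they are rational functions of $s$ of polynomial degree and bit size. By Fact~\ref{fact:mac}(3), the same applies to the monomial coefficients of $P_\lambda$. Thus the values of $f$ that we query have bit size $\poly(n+d,L)$.

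\section{Sparse recovery from a halving family}\label{sec:recover}

In this section $\Lambda$ may be any finite set.

\subsection{Halving families}

A \emph{weight function} is a map $\mu:\Lambda\to\Q$. Its \emph{moment} against a function $T:\Lambda\to\Q$ is
\[
\mu[T]=\sum_{\lambda\in\Lambda}\mu(\lambda)T(\lambda).
\]
We write $T\mu$ for the pointwise product, and $\delta_\lambda$ for the indicator function of $\lambda$. For a finite family $\cS$ of functions on $\Lambda$, let $\cS^k$ be the set of products of at most $k$ members of $\cS$. It includes the empty product $1$.

\begin{definition}\label{def:halving}
The family $\cS$ is \emph{halving} if, for every $F\subseteq\Lambda$ with $|F|\geq2$, some $S\in\cS$ is nonzero at one or more, but at most $|F|/2$, of the points of $F$. It is \emph{readable} if the values $S(\lambda)$ can be computed in polynomial time, and $\lambda$ can be computed in polynomial time from the set $\{S\in\cS:S(\lambda)=0\}$.
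\end{definition}

\begin{lemma}\label{lem:isolate}
Let $\cS$ be halving, and let $\mu\neq0$ satisfy $|\supp\mu|\leq m$. Then there is $T\in\cS^{\lfloor\log m\rfloor}$ such that $T\mu$ is supported at exactly one point. In particular $\mu[T]\neq0$.
\end{lemma}

\begin{proof}
Start with $T=1$. While $F=\supp(T\mu)$ has at least two points, multiply $T$ by a function $S$ as in Definition~\ref{def:halving}. The support stays nonempty, and its size drops by a factor of at least $2$. So the process stops after at most $\lfloor\log m\rfloor$ steps.
\end{proof}

\subsection{The recovery algorithm}

We do not know in advance which product isolates a point, so we try them all. A second use of Lemma~\ref{lem:isolate} tells us when we have succeeded.

\begin{theorem}\label{thm:recover}
Let $\cS$ be a readable halving family, let $m\geq1$, and put $k=\lfloor\log(m+1)\rfloor$. Suppose $|\supp\mu|\leq m$. Given the moments $\mu[V]$ for all $V\in\cS^{2k}$, one can compute $\mu$ deterministically in time polynomial in $m$, $(|\cS|+1)^k$, and the bit sizes of $\mu$ and of the values of $\cS$.
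\end{theorem}

\begin{proof}
The algorithm is as follows.
\begin{description}
\item[Input:] The table $(\mu[V])_{V\in\cS^{2k}}$.
\item[Output:] The pairs $(\lambda,\mu(\lambda))$ for $\lambda\in\supp\mu$.
\item[Algorithm:] While the table is not identically zero, do the following for each $T\in\cS^k$ with $\mu[T]\neq0$.
\begin{enumerate}
\item Apply the reading procedure to the set $\{S\in\cS:\mu[TS]=0\}$. If it does not return some $\lambda\in\Lambda$ within its time bound, go to the next $T$.
\item Check that $\mu[TU]=\mu[T]\,U(\lambda)$ for every $U\in\cS^k$. If not, go to the next $T$.
\item Put $w=\mu[T]/T(\lambda)$ and output $(\lambda,w)$. Replace each entry $\mu[V]$ by $\mu[V]-wV(\lambda)$, and restart the loop.
\end{enumerate}
\end{description}

Suppose that the check in Step 2 succeeds, and let
\[
\eta=T\mu-\mu[T]\,\delta_\lambda.
\]
Then $\eta$ has at most $m+1$ points in its support, and $\eta[U]=0$ for every $U\in\cS^k$. By Lemma~\ref{lem:isolate}, $\eta=0$. Evaluating at $\lambda$ gives $T(\lambda)\mu(\lambda)=\mu[T]\neq0$. So $T(\lambda)\neq0$ and $w=\mu(\lambda)\neq0$. The new table is therefore the table of $\mu-\mu(\lambda)\delta_\lambda$, whose support is smaller by one.

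Conversely, suppose $\mu\neq0$. By Lemma~\ref{lem:isolate}, some $T\in\cS^k$ satisfies $T\mu=\mu[T]\,\delta_\lambda$ with $\mu[T]\neq0$. In particular the table is not zero. For this $T$ we have $\mu[TU]=\mu[T]\,U(\lambda)$ for every function $U$. Hence Step 1 returns $\lambda$, and Step 2 succeeds.

So each round removes one point of the support, and the algorithm stops exactly when none remains. There are at most $m$ rounds. Every table that occurs belongs to a restriction of the original $\mu$, which bounds the size of its entries.
\end{proof}

\section{Row and column tests form a halving family}\label{sec:tests}

We return to $\Lambda=\Lambda(n,d)$. To treat both bases together, define $\chi:\N^2\to\Q$ by
\[
\chi(a,h)=q^at^h\quad\text{(Macdonald)},\qquad\qquad \chi(a,h)=-(\sigma a+\tau h)\quad\text{(Jack)}.
\]
In this section we use only that $\chi$ is strictly decreasing in each argument. Attach numbers to the rows and columns of $\lambda\in\Lambda$ by
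\[
z_j(\lambda)=\chi(\lambda_j,\,n-j)\quad(1\leq j\leq n),\qquad
y_c(\lambda)=\chi(c-1,\,n-\lambda'_c)\quad(1\leq c\leq d).
\]
Note that $z_1(\lambda)<\dots<z_n(\lambda)$. In the Macdonald case these are the coordinates of the point $z(\lambda)$.

\begin{definition}\label{def:tests}
For $1\leq i\leq n$, the \emph{row tests} and \emph{column tests} are
\begin{align*}
R_{i,a}(\lambda)&=\prod_{j=1}^n\bigl(z_j(\lambda)-\chi(a,\,n-i)\bigr),&&0\leq a\leq d,\\
C_{i,a}(\lambda)&=\prod_{c=1}^d\bigl(y_c(\lambda)-\chi(a-1,\,n-i+1)\bigr),&&1\leq a\leq d.
\end{align*}
From now on, $\cS$ is the family of these $n(2d+1)$ functions.
\end{definition}

\begin{proposition}\label{prop:halving}
The family $\cS$ is halving and readable.
\end{proposition}

\begin{proof}
Let $F\subseteq\Lambda$ with $|F|\geq2$. Let $i$ be the first row in which the members of $F$ disagree, and let $a=\max_{\lambda\in F}\lambda_i$. Then $a\geq1$. Split $F$ into the two nonempty sets
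\[
F^+=\{\lambda\in F:\lambda_i=a\},\qquad F^-=\{\lambda\in F:\lambda_i<a\},
\]
and fix $\lambda^+\in F^+$.

\emph{On $F$, the test $R_{i,a}$ vanishes exactly on $F^+$.} It vanishes on $F^+$ because of the factor $j=i$. Now let $\lambda\in F^-$. For $j<i$,
\[
z_j(\lambda)=z_j(\lambda^+)<z_i(\lambda^+)=\chi(a,n-i).
\]
For $j\geq i$,
\[
z_j(\lambda)\geq z_i(\lambda)=\chi(\lambda_i,n-i)>\chi(a,n-i).
\]
So no factor is zero.

\emph{On $F$, the test $C_{i,a}$ vanishes exactly on $F^-$.} Let $\lambda\in F^-$. For $j<i$ we have $\lambda_j=\lambda^+_j\geq a$, whereas $\lambda_i<a$. Hence $\lambda'_a=i-1$, and the factor $c=a$ is zero. Now let $\lambda\in F^+$. For $c\leq a$ we have $\lambda'_c\geq i$, so
\[
y_c(\lambda)\geq\chi(a-1,n-i)>\chi(a-1,n-i+1).
\]
For $c>a$ we have $\lambda'_c\leq i-1$, so
\[
y_c(\lambda)\leq\chi(c-1,n-i+1)<\chi(a-1,n-i+1).
\]
Again no factor is zero.

One of $F^+$ and $F^-$ has at most $|F|/2$ elements. Therefore $\cS$ is halving.

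For readability, collect the numbers $\chi(a,n-i)$ for which $R_{i,a}(\lambda)=0$. They form exactly the set $\{z_1(\lambda),\dots,z_n(\lambda)\}$. Sorting this set identifies each $z_j(\lambda)$. Then $\lambda_j$ is the unique $a$ with $\chi(a,n-j)=z_j(\lambda)$.
\end{proof}

\section{Computing the moments}\label{sec:moments}

It remains to obtain the moments of products of tests from the black box. We do this first for Macdonald polynomials, and then pass to the limit.

\paragraph{Tests as symmetric polynomials.}
Let $\chi(a,h)=q^at^h$. A row test is a combination of elementary symmetric polynomials in $z(\lambda)$, since
\begin{equation}\label{eq:row}
\prod_{j=1}^n(z_j(\lambda)-w)=\sum_{k=0}^n(-w)^{n-k}e_k(z(\lambda)).
\end{equation}
Column tests have a similar expression in the $g_j$. Put
\[
\gamma_k=\prod_{i=0}^{k-1}\frac{q^dt^n-q^i}{1-q^{i+1}}.
\]

\begin{lemma}\label{lem:column}
For every $\lambda\in\Lambda$ and every $w$,
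\begin{equation}\label{eq:col}
\prod_{c=1}^d(y_c(\lambda)-w)=(-1)^d\sum_{\substack{j,k\geq0\\ j+k\leq d}}\gamma_k\,w^{d-j-k}\,g_j(z(\lambda)).
\end{equation}
\end{lemma}

\begin{proof}
The $q$-binomial theorem gives
\[
\sum_{k\geq0}\gamma_ku^k=\frac{(u;q)_\infty}{(uq^dt^n;q)_\infty}.
\]
Multiply this by \eqref{eq:g} at $x=z(\lambda)$, and group the factors according to the power of $t$. With the conventions $\lambda_0=d$ and $\lambda_{n+1}=0$, we obtain
\begin{align*}
\Bigl(\sum_k\gamma_ku^k\Bigr)\Bigl(\sum_jg_j(z(\lambda))u^j\Bigr)
&=\prod_{h=0}^n\frac{(uq^{\lambda_{h+1}}t^{n-h};q)_\infty}{(uq^{\lambda_h}t^{n-h};q)_\infty}\\
&=\prod_{h=0}^n\ \prod_{\lambda_{h+1}<c\leq\lambda_h}(1-uq^{c-1}t^{n-h}).
\end{align*}
The condition $\lambda_{h+1}<c\leq\lambda_h$ says that $\lambda'_c=h$. So the product equals $\prod_{c=1}^d(1-u\,y_c(\lambda))$. This is a polynomial of degree $d$ in $u$, so the terms with $j+k>d$ on the left cancel. Substitute $u=1/w$ and multiply by $(-w)^d$.
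\end{proof}

For $T\in\cS^\ell$, let $\widehat T$ be the product of the symmetric polynomials that \eqref{eq:row} and \eqref{eq:col} attach to the factors of $T$. Thus $\widehat T(z(\lambda))=T(\lambda)$ for all $\lambda\in\Lambda$. Define
\[
H_\ell=\{\nu:\ \nu\text{ has at most $n$ parts},\ \nu_1\leq\ell d,\ \nu_{\ell+1}\leq\ell\}.
\]
A member of $H_\ell$ is determined by its first $\ell$ rows and its first $\ell$ columns. Hence
\begin{equation}\label{eq:size}
|H_\ell|\leq(\ell d+1)^\ell(n+1)^\ell.
\end{equation}
Also, every subpartition of a member of $H_\ell$ belongs to $H_\ell$. We only use $\ell=O(n+d)$, in which case \eqref{eq:size} gives $|H_\ell|\leq(n+d)^{O(\ell)}$.

\begin{lemma}\label{lem:hook}
For $T\in\cS^\ell$, we have $\widehat T=\sum_{\nu\in H_\ell}T_\nu P_\nu$. The coefficients $T_\nu$ can be computed in time $\poly(|H_\ell|,n+d)$.
\end{lemma}

\begin{proof}
Start from $P_\emptyset=1$, and multiply by one factor at a time using the Pieri rules. We claim that after $b$ row tests and $b'$ column tests, every partition that occurs satisfies
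\[
\nu_{b'+1}\leq b,\qquad \nu_1\leq(b+b')d.
\]
A row test adds a vertical strip, which lengthens each row by at most $1$. A column test adds a horizontal strip of size at most $d$. After it, row $b'+2$ is no longer than row $b'+1$ was before. This proves the claim by induction. Since $b+b'\leq\ell$, all partitions that occur lie in $H_\ell$. Each multiplication therefore applies an explicit matrix with rows and columns indexed by $H_\ell$.
\end{proof}

\paragraph{Moments from the black box.}
To $f=\sum_{\lambda\in\Lambda}a_\lambda P_\lambda$ we attach the weight function
\[
\mu_f(\lambda)=a_\lambda P_\lambda(z(\emptyset)).
\]
By Fact~\ref{fact:mac}(4), it has the same support as the expansion of $f$. Moreover $a_\lambda$ can be computed from $\mu_f(\lambda)$ in polynomial time.

\begin{proposition}\label{prop:moment}
For every $T\in\cS^\ell$,
\begin{equation}\label{eq:moment}
\mu_f[T]=\sum_{\nu\in H_\ell}T_\nu\,P_\nu(z(\emptyset))\,f(z(\nu)).
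\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hook} and the duality in Fact~\ref{fact:mac}(5),
\begin{align*}
\mu_f[T]&=\sum_{\nu\in H_\ell}T_\nu\sum_{\lambda\in\Lambda}a_\lambda\,P_\lambda(z(\emptyset))\,P_\nu(z(\lambda))\\
&=\sum_{\nu\in H_\ell}T_\nu\,P_\nu(z(\emptyset))\sum_{\lambda\in\Lambda}a_\lambda\,P_\lambda(z(\nu)).
\end{align*}
The inner sum is $f(z(\nu))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
By Proposition~\ref{prop:halving} and Lemma~\ref{lem:isolate}, $\mu_f[T]\neq0$ for some $T\in\cS^r$. By \eqref{eq:moment}, $f(z(\nu))\neq0$ for some $\nu\in H_r$.
\end{proof}

\paragraph{The Jack limit.}
A polynomial that is sparse in the Jack basis need not be sparse in any nearby Macdonald basis. This causes no difficulty, because Proposition~\ref{prop:moment} does not assume sparsity.

Make the substitution \eqref{eq:s}. For a product $T$ of Macdonald tests, let $T^\theta$ be the product of the Jack tests with the same indices. To $f=\sum_{\lambda\in\Lambda} a_\lambda P^\theta_\lambda$ we attach the weight function
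\[
\mu^\theta_f(\lambda)=a_\lambda P^\theta_\lambda(1,\dots,1).
\]

\begin{proposition}\label{prop:jack}
Let $f_s$ be a symmetric polynomial of degree at most $d$ in each variable. Suppose that its coefficients are rational functions of $s$ with no pole at $s=1$, and let $f$ be its value at $s=1$. If $T\in\cS^\ell$ is a product of $b$ row tests and $b'$ column tests, then
\begin{equation}\label{eq:jack}
\mu^\theta_f[T^\theta]=\lim_{s\to1}\ (1-s)^{-bn-b'd}\sum_{\nu\in H_\ell}T_\nu\,P_\nu(z(\emptyset))\,f_s(z(\nu)).
\end{equation}
\end{proposition}

\begin{proof}
Write $f_s=\sum_{\lambda\in\Lambda}a_\lambda(s)P_\lambda$. The matrix expressing the $P_\lambda$ in the monomial symmetric polynomials is unitriangular and has no pole at $s=1$. The same therefore holds for its inverse. So the $a_\lambda(s)$ have no pole at $s=1$, and $a_\lambda(1)=a_\lambda$.

By Proposition~\ref{prop:moment}, the sum in \eqref{eq:jack} equals
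\[
\sum_{\lambda\in\Lambda}a_\lambda(s)\,P_\lambda(z(\emptyset))\,T(\lambda).
\]
As $s\to1$, the factor $P_\lambda(z(\emptyset))$ tends to $P^\theta_\lambda(1,\dots,1)$. The number $T(\lambda)$ is a product of $bn+b'd$ differences of the form $s^e-s^{e'}$. We have
\[
\frac{s^e-s^{e'}}{1-s}\longrightarrow(-e)-(-e'),
\]
and this limit is the corresponding factor of $T^\theta(\lambda)$. The claim follows.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:interpolate-placeholder}]
\end{proof}
\vspace{-3.2em}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\ell=2\lfloor\log(m+1)\rfloor$. Since $m\leq2^{n+d}$, we have $\ell=O(n+d)$. Both $|H_\ell|$ and $|\cS^\ell|$ are therefore $(n+d)^{O(\log m)}$.

In the Macdonald case, query $f$ at $z(\nu)$ for every $\nu\in H_\ell$. Compute $\mu_f[T]$ for every $T\in\cS^\ell$, using Lemma~\ref{lem:hook} and \eqref{eq:moment}.

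In the Jack case, take $f_s=f$. For $\nu\in H_\ell$, the value $f(z(\nu))$ is a polynomial in $s$ of degree at most $D=nd(\sigma\ell d+\tau n)$. Recover it by querying the black box at the points that correspond to $s=1,\dots,D+1$. The expression under the limit in \eqref{eq:jack} is then an explicit rational function of $s$. Cancelling powers of $1-s$ and setting $s=1$ gives $\mu^\theta_f[T^\theta]$.

In both cases we now have all moments of products of at most $\ell$ tests. By Proposition~\ref{prop:halving} and Theorem~\ref{thm:recover}, we recover the weight function. Dividing by the principal specializations gives the $a_\lambda$. All numbers involved have bit size $\poly(n+d,L)$, as explained in Section~\ref{sec:prel}. The query points depend only on $n$, $d$, $m$ and the fixed parameters.
\end{proof}

\paragraph{Products.}
For Corollary~\ref{cor:product} we must answer the queries ourselves. Duality is again what makes this possible.

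\begin{proof}[Proof of Corollary~\ref{cor:product}]
The product $P_{\alpha^1}\cdots P_{\alpha^p}$ has degree at most $d$ in each variable, so its expansion is supported on $\Lambda(n,d)$. Note also that $p\leq d$. Let $\ell$ be as above. By Fact~\ref{fact:mac}(5), for $\nu\in H_\ell$ the value of the product at $z(\nu)$ is
\[
\prod_{i=1}^p\frac{P_{\alpha^i}(z(\emptyset))}{P_\nu(z(\emptyset))}\;P_\nu(z(\alpha^i)).
\]
The quotients are given by Fact~\ref{fact:mac}(4). To compute $P_\nu(z(\alpha^i))$, apply the branching rule one variable at a time. It visits only subpartitions of $\nu$, and these lie in $H_\ell$. So this takes time $\poly(|H_\ell|,n+d)$.

In the Macdonald case these are all the values that the algorithm of Theorem~\ref{thm:main} requires. In the Jack case, carry out the same computation in $\Q(s)$, and apply Proposition~\ref{prop:jack} to $f_s=P_{\alpha^1}\cdots P_{\alpha^p}$. Its value at $s=1$ is the required product of Jack polynomials. Theorem~\ref{thm:recover} then recovers the expansion.
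\end{proof}

\begin{thebibliography}{CDGK91}

\bibitem[BF97]{BF97}
A.~Barvinok and S.~Fomin. Sparse interpolation of symmetric polynomials. \emph{Advances in Applied Mathematics}, 18(3):271--285, 1997.

\bibitem[BT88]{BT88}
M.~Ben-Or and P.~Tiwari. A deterministic algorithm for sparse multivariate polynomial interpolation. In \emph{Proc.\ 20th STOC}, 1988.

\bibitem[CDGK91]{CDGK91}
M.~Clausen, A.~Dress, J.~Grabmeier, and M.~Karpinski. On zero-testing and interpolation of $k$-sparse multivariate polynomials over finite fields. \emph{Theoretical Computer Science}, 84, 1991.

\bibitem[DK06]{DK06}
J.~Demmel and P.~Koev. Accurate and efficient evaluation of Schur and Jack functions. \emph{Mathematics of Computation}, 75, 2006.

\bibitem[GKS91]{GKS91}
D.~Grigoriev, M.~Karpinski, and M.~F. Singer. The interpolation problem for $k$-sparse sums of eigenfunctions of operators. \emph{Advances in Applied Mathematics}, 12, 1991.

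\bibitem[HS22]{HS22}
E.~Hubert and M.~F. Singer. Sparse interpolation in terms of multivariate Chebyshev polynomials. \emph{Foundations of Computational Mathematics}, 22, 2022.

\bibitem[KS01]{KS01}
A.~Klivans and D.~Spielman. Randomness efficient identity testing of multivariate polynomials. In \emph{Proc.\ 33rd STOC}, 2001.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}. Second edition, Oxford University Press, 1995.

\bibitem[MQ15]{MQ15}
P.~Mukhopadhyay and Y.~Qiao. Sparse multivariate polynomial interpolation in the basis of Schubert polynomials. arXiv:1504.03856, 2015.

\bibitem[NS21]{NS21}
M.~Noumi and A.~Sano. An infinite family of higher-order difference operators that commute with Ruijsenaars operators of type $A$. \emph{Letters in Mathematical Physics}, 111, 2021.

\bibitem[RB91]{RB91}
R.~M. Roth and G.~M. Benedek. Interpolation and approximation of sparse multivariate polynomials over $GF(2)$. \emph{SIAM Journal on Computing}, 20, 1991.

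\bibitem[Sam26]{Sam26}
M.~J. Samuel. Complexity bounds for classical and quantum Schubert multiplication. arXiv:2611.14743, 2026.

\bibitem[Sta89]{Sta89}
R.~P. Stanley. Some combinatorial properties of Jack symmetric functions. \emph{Advances in Mathematics}, 77, 1989.

\end{thebibliography}

\end{document}
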